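# Smoothness of the eigencurve at critical Eisenstein points, by perturbation of periods

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of the theorem of Bellaïche and Chenevier that the eigencurve of tame level 1 is smooth at every critical Eisenstein point, with reducibility ideal equal to the maximal ideal. The proof covers all primes, weights and characters. It uses no $p$-adic Hodge theory in families: Kisin's theorem and Sen's theory are both replaced by one lemma, proved by summing a geometric series. We also recover the criterion for the weight map to be étale.

## Introduction

Let $\kappa:\mathcal C\to\mathcal W$ be the $p$-adic eigencurve of tame level 1, and let $T$ be its Galois pseudo-character. An Eisenstein series of weight $k\ge2$ with $U_p$-eigenvalue $p^{k-1}$ defines a point $x$ of $\mathcal C$, at which $T$ is a sum of two characters. Bellaïche and Chenevier [BC, thm. 1] proved that the local ring at $x$ is a discrete valuation ring, and that its maximal ideal is the reducibility ideal of $T$. We give a simpler proof of this statement.

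Their proof has two halves. The reducibility ideal is principal, by the method of Mazur–Wiles and a theorem of Soulé. It is maximal, by Sen's theory in families and Kisin's continuation of crystalline periods [Ki], applied to thickenings of $x$. The extensions to higher tame level in [BD, thm. 4.6] and [Ma] follow the same route. Most of the machinery lies behind the second half. The continuation of periods is obtained either from Kisin's finite slope subspace (see [BC2, thm. 3.3.3]) or from families of $(\varphi,\Gamma)$-modules [KPX], [Li].

We keep the two halves and remove this machinery. A period is a vector in the kernel of a coboundary map between Banach spaces. At $x$, this map has closed image and a kernel of dimension at most one. Near $x$, a geometric series then produces the only possible period, up to scalars. This candidate is a period at the classical points, hence everywhere (Lemma 3). Applied to $(B_{\rm cris}^+)^{\varphi=p^{k-1}}$ and to $\mathbb C_p$, the lemma shows that neither character can move. The first half becomes a computation with one function of two variables, which also gives the Galois representation near $x$ by a formula. We need no fractional ideals, no topology on the local ring, and no study of the other reducible points of $\mathcal C$.

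The division into two halves and the use of Soulé's theorem are due to [BC]. So is §6, which is not needed for smoothness and is included to recover their two other theorems. The formulas of §3 are those of Wiles [Wi], and reading them as cocycles in each variable is as in [Be]. Lemma 3 is an instance of the Lyapunov–Schmidt reduction of functional analysis. Periods in families are studied through cohomology and base change, in much greater generality, in [KPX], [Bv] and [Sh].

**Notation.** The prime $p$ is arbitrary, and $v_p(p)=1$. Let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $p$ and $\infty$, and fix a decomposition map $D=\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)\to G$. Let $\nu$ be the cyclotomic character. By Kronecker–Weber, $\nu^{-1}$ identifies $G^{\rm ab}$ with $\mathbb Z_p^*$, and the inertia subgroup of $D$ maps onto $G^{\rm ab}$. We use $\nu^{-1}$ to view characters of $\mathbb Z_p^*$ as characters of $G$, so that the geometric Frobenius $F_l$ corresponds to $l$. Cohomology is continuous.

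## 1. Background on $\mathcal C$

The properties of $\mathcal C$ used here come with its construction [CM], [Bu].

**1.1.** Fix $k\ge2$ and a finite order character $\varepsilon$ of $\mathbb Z_p^*$, with $\varepsilon(-1)=(-1)^k$ and $(k,\varepsilon)\ne(2,1)$. We work over $F=\mathbb Q_p(\varepsilon)$ and put
$$r=k-1,\qquad \chi_1=\nu^{-r},\qquad \chi_2=\varepsilon,\qquad \chi=\chi_2\chi_1^{-1}.$$
The *critical Eisenstein point* $x\in\mathcal C(F)$ is the point of the eigenform
$$E^{\rm crit}=\sum_{n\ge1}\ \sum_{d\mid n,\ p\nmid d}\varepsilon(d)(n/d)^r\,q^n,$$
of weight $w:u\mapsto u^k\varepsilon(u)$. Let $(A,m)$ be the rigid local ring at $x$.

The curve $\mathcal C$ is reduced. We also write $\kappa$ for the universal character $\mathbb Z_p^*\to\mathcal O(\mathcal C)^*$, so that $s=\kappa(1+2p)-w(1+2p)$ is a uniformizer of $\mathcal O_{\mathcal W,w}$. The ring $A$ is finite and flat over $\mathcal O_{\mathcal W,w}$, and is generated over it by $U_p$ and the $T_l$, $l\neq p$. The pseudo-character $T:G\to\mathcal O(\mathcal C)$ is continuous, and
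$$T(F_l)=T_l,\qquad \det T(g):=\tfrac12\big(T(g)^2-T(g^2)\big)=\kappa(g)\nu(g).$$
At $x$ we have $T=\chi_1+\chi_2$ and $U_p=p^r$.

**Lemma 1.** *If $T\equiv\chi_1+\chi_2$ and $U_p\equiv p^r$ modulo an ideal $J\subset m$, then $J=m$.*

*Proof.* Taking determinants gives $\kappa\equiv w$, so $s\in J$. Thus $A/J$ is generated over $F$ by $U_p$ and the $T_l$, whose images lie in $F$. ∎

**1.2.** The point $x$ has a basis of affinoid neighbourhoods $\Omega$ that are finite and flat over a disc centred at $w$, and on which $v_p(U_p)=r$. *Shrinking* $\Omega$ means passing to a smaller neighbourhood of this kind. We put $R=\mathcal O(\Omega)$, a Banach algebra for the supremum norm.

Let $Z\subset\Omega$ be the set of points whose weight is $u\mapsto u^{k'}\varepsilon(u)$ for some integer $k'>k$. These weights accumulate at $w$, and each irreducible component of $\Omega$ maps onto the disc. Hence *an element of $R$ that vanishes on $Z$ is zero.*

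**1.3.** A point $z\in Z$ has slope $r$ with $0<r<k'-1$. It is therefore classical by Coleman's criterion [C1], [C2], and it is cuspidal because Eisenstein series of finite slope have slope $0$ or $k'-1$. Deligne's representation $\rho_z$, whose trace is the value of $T$ at $z$, has the following properties.

* It is irreducible [Ri, thm. 2.3].
* Its restriction to $D$ is de Rham, and the Hodge filtration jumps at $0$ and $k'-1$ [Fa], [Sa].
* $U_p(z)$ is an eigenvalue of $\varphi$ on $D_{\rm cris}(\rho_z)$ [Sa].

## 2. Background on Galois cohomology

**2.1.** Let $K=\mathbb Q(\mu_{p^n})$, with $n\ge2$ large enough to trivialize $\varepsilon$. Then
$$H^2(\mathcal O_K[1/p],\mathbb Q_p(j))=0\qquad(j\ge1).\tag{1}$$
For $j\ge2$ this is Soulé's theorem ([So]; see [DF] for $p=2$). For $j=1$ it follows from Kummer theory: the class group is finite, and the Brauer group of $\mathcal O_K[1/p]$ vanishes because $K$ has one prime above $p$ and no real place.

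**Proposition 1.** *The spaces $H^1(G,\chi^{\pm1})$ and $H^1(D,\chi^{\pm1})$ have dimension 1, and the restriction $H^1(G,\chi^{-1})\to H^1(D,\chi^{-1})$ is bijective.*

*Proof.* On $D$, the characters $\chi^{\pm1}$ differ from $1$ and $\nu$. The local dimensions follow from local duality and the local Euler characteristic formula.

By (1), $H^2(G,\chi)=H^2(G,\chi\nu)=0$. As $\chi$ is odd, and $\chi\nu$ is even and nontrivial, the global Euler characteristic formula gives $\dim H^1(G,\chi)=1$ and $H^1(G,\chi\nu)=0$. So both ends vanish in the Poitou–Tate sequence
$$H^2(G,\chi\nu)^*\to H^1(G,\chi^{-1})\to H^1(D,\chi^{-1})\to H^1(G,\chi\nu)^*.\qquad ∎$$

**2.2.** A Banach space over $\mathbb Q_p$ or $F$ has an orthonormal basis for an equivalent norm, and its closed subspaces have closed complements [Se, §1]. In particular, short exact sequences of Banach representations of $D$ give long exact sequences in cohomology. We use two such representations:
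$$P_1=(B^+_{\rm cris})^{\varphi=p^r},\qquad P_2=\mathbb C_p.$$
Tensor products with these spaces are taken over $\mathbb Q_p$. We need the following classical facts.

*Tate* [Ta, §3.3]. For $i=0,1$, the space $H^i(D,\mathbb C_p(j))$ is zero if $j\ne0$, and has dimension 1 over $\mathbb Q_p$ if $j=0$. A continuous homomorphism $D\to\mathbb Q_p$ that becomes a coboundary in $\mathbb C_p$ is unramified.

*Fontaine* ([Fo, 5.3.7], [BK, 1.17]). We have $P_1=B_{\rm cris}^{\varphi=p^r}\cap B^+_{\rm dR}$, and there is an exact sequence of Banach representations
$$0\to\mathbb Q_p\,t^r\to P_1\to B^+_{\rm dR}/t^r\to0.\tag{2}$$
The last term has graded pieces $\mathbb C_p(j)$ for $0\le j<r$.

**Lemma 2.** *Let $i,j\in\{1,2\}$.*

(a) *$H^1(D,P_i\otimes\chi_j)$ is finite dimensional. The $F$-space $(P_i\otimes\chi_j)^D$ has dimension 1 if $i=j$, and is zero otherwise.*

(b) *Let $S$ be a finite local $F$-algebra with residue field $F$, and let $\psi:D\to S^*$ be a continuous character lifting $\chi_i$. Suppose that some $e\in(P_i\otimes\psi)^D$ is nonzero modulo $m_S$. If $i=1$, then $\psi=\chi_1$. If $i=2$, then $\psi\chi_2^{-1}$ is unramified.*

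*Proof.* By Hilbert 90, some unit $e_0$ of $\mathbb C_p\otimes F$ is invariant in $\mathbb C_p\otimes\varepsilon$. Thus $\mathbb C_p\otimes\varepsilon\simeq\mathbb C_p\otimes F$, and Tate's theorem gives (a) for $i=2$. With (2), it also gives the finiteness of $H^1$ for $i=1$, and
$$\big((B^+_{\rm dR}/t^r)\otimes\chi_1\big)^D=0.\tag{3}$$
Hence $(P_1\otimes\chi_1)^D=t^r\otimes F$. Finally $(P_1\otimes\chi_2)^D\subset D_{\rm cris}(\varepsilon)^{\varphi=p^r}=0$, since $\varepsilon$ has finite order and $r\geq1$. This proves (a).

In (b), let $i=1$. As $\psi$ is a successive extension of copies of $\chi_1$, (2) and (3) show that $e=t^r\otimes u$ with $u\in S$. By hypothesis $u$ is a unit, so the invariance of $e$ says that $\nu^r\psi=1$.

Let $i=2$. By (a), we may scale $e$ so that $e/e_0\in1+\mathbb C_p\otimes m_S$. Then $f=\log(e/e_0)$ is given by a finite sum, and $\log(\psi\chi_2^{-1})(g)=f-g(f)$ for $g\in D$. By Tate's theorem, each $\mathbb Q_p$-coordinate of $\log(\psi\chi_2^{-1})$ is unramified. ∎

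## 3. The representation near $x$

**3.1.** Fix $\sigma\in D$ with $\chi_1(\sigma)\ne\chi_2(\sigma)$. After shrinking $\Omega$, the polynomial $X^2-T(\sigma)X+\det T(\sigma)$ has roots $\alpha_1,\alpha_2\in R$ with $\alpha_i(x)=\chi_i(\sigma)$ and $\alpha_1-\alpha_2\in R^*$. Define continuous $R$-valued functions by
$$a(g)=\frac{T(\sigma g)-\alpha_2T(g)}{\alpha_1-\alpha_2},\qquad d=T-a,\qquad \xi(g,h)=a(gh)-a(g)a(h).$$
At $x$, they specialize to $\chi_1$, $\chi_2$ and $0$.

For $z\in Z$, write $\rho_z=\left(\begin{smallmatrix}a_z&b_z\\ c_z&d_z\end{smallmatrix}\right)$ in a basis where $\rho_z(\sigma)=\mathrm{diag}(\alpha_1(z),\alpha_2(z))$. Then $a$, $d$ and $\xi(g,h)$ specialize at $z$ to $a_z$, $d_z$ and $b_z(g)c_z(h)$. The following identities therefore hold on $Z$, hence in $R$:
$$\begin{aligned}\xi(gg',h)&=a(g)\xi(g',h)+\xi(g,h)d(g'),&\qquad\xi(\sigma,h)&=0,\\ \xi(g,hh')&=d(h)\xi(g,h')+\xi(g,h)a(h'),&\xi(g,\sigma)&=0.\end{aligned}\tag{4}$$

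For $\{i,j\}=\{1,2\}$, let $N_{ij}$ be the space of continuous functions $f:G\to F$ such that
$$f(gg')=\chi_i(g)f(g')+f(g)\chi_j(g'),\qquad f(\sigma)=0.$$
For such an $f$, the function $f/\chi_j$ is a cocycle with values in $\chi_i\chi_j^{-1}$. A coboundary that vanishes at $\sigma$ is zero. So $N_{ij}$ embeds in $H^1(G,\chi_i\chi_j^{-1})$, and $\dim N_{ij}\le1$ by Proposition 1.

**Proposition 2.** *After shrinking $\Omega$, there are an element $\pi\in R$ vanishing at $x$ and continuous functions $b,c:G\to R$, each vanishing at $\sigma$ and each taking the value 1, such that*
$$\rho=\begin{pmatrix}a&b\\ \pi c&d\end{pmatrix}:G\to\mathrm{GL}_2(R)$$
*is a representation. Its value at each $z\in Z$ is isomorphic to $\rho_z$.*

*Proof.* Let $I\subset R$ be the ideal generated by the values of $\xi$, and let $m_x\subset R$ be the ideal of $x$. An $F$-linear form $\lambda$ on the finite dimensional space $I/m_xI$ is determined by the function $\lambda\circ\xi$. This function is continuous, since ideals of $R$ are closed. By (4), it lies in $N_{12}$ as a function of $g$, and in $N_{21}$ as a function of $h$. It therefore lies in $N_{12}\otimes N_{21}$, and so $\dim I/m_xI\le1$. By Nakayama's lemma, after shrinking $\Omega$ we have $I=\pi R$ for some $\pi=\xi(g_0,h_0)$.

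For $z\in Z$, neither $b_z$ nor $c_z$ is identically zero, since $\rho_z$ is irreducible. Thus $\pi(z)\ne0$, and $\pi$ is not a zero divisor. By the open mapping theorem, division by $\pi$ is a continuous map $I\to R$. Put
$$b(g)=\xi(g,h_0)/\pi,\qquad c(h)=\xi(g_0,h)/\pi,$$
so that $b(g_0)=c(h_0)=1$ and $b(\sigma)=c(\sigma)=0$. At $z\in Z$, the entries $b$ and $\pi c$ specialize to $b_z(g_0)^{-1}b_z$ and $b_z(g_0)c_z$. So $\rho$ specializes to a diagonal conjugate of $\rho_z$. By §1.2, $\rho$ is a representation. ∎

**3.2.** For $H=G$ or $D$, let $I_H\subset m$ be the ideal of $A$ generated by the $\xi(g,h)=\pi b(g)c(h)$ with $g,h\in H$. In particular
$$I_G=\pi A.$$
The ideal $I_H$ is the *reducibility ideal* of $T|_H$: for $J\subset m$, the function $T|_H$ is a sum of two characters modulo $J$ if and only if $I_H\subset J$.

Indeed, $a$ and $d$ are characters of $H$ modulo $I_H$. Conversely, suppose that $T|_H=\psi_1+\psi_2$ in the local ring $A/J$. The $\psi_i(\sigma)$ have the same sum and product as the $\alpha_i$, and $\alpha_1-\alpha_2$ is a unit. After renumbering, $\psi_i(\sigma)=\alpha_i$. Then $a=\psi_1$ on $H$, so $\xi$ vanishes on $H\times H$ modulo $J$.

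## 4. Continuation of periods

**Lemma 3.** *Let $P$ be a Banach representation of $D$ over $\mathbb Q_p$, and let $V:D\to\mathrm{GL}_n(R)$ be a continuous representation, with value $V_z$ at a point $z$. Suppose that:*

(i) *$\dim_F(P\otimes V_x)^D\le1$, and $H^1(D,P\otimes V_x)$ is finite dimensional;*

(ii) *$(P\otimes V_z)^D\ne0$ for all $z\in Z$.*

*Then, after shrinking $\Omega$, there is a $D$-invariant vector $v\in P\,\widehat\otimes\,R^n$ with $v(x)\ne0$.*

*Proof.* Consider the $F$-Banach spaces $X=P\otimes F^n$ and $Y=C^0(D,X)$. Put $X_R=X\widehat\otimes_FR$ and $Y_R=Y\widehat\otimes_FR=C^0(D,X_R)$. The invariant vectors form the kernel of the continuous $R$-linear map
$$\delta:X_R\to Y_R,\qquad \delta(v)(g)=(g\otimes V(g))v-v.$$
Its specialization $\delta_z$ at a point $z$ is the coboundary map of $P\otimes V_z$.

By (i), $\ker\delta_x=Fe$ for some $e\in X$, possibly zero. Choose a continuous linear form $\lambda$ on $X$ such that $v\mapsto\lambda(v)e$ is a projection onto $Fe$. The image of $\delta_x$ has finite codimension in the Banach space of cocycles, so it is closed by the open mapping theorem. It then has a closed complement in $Y$. Hence there is a continuous linear map $L:Y\to X$ with
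$$L\delta_x(v)+\lambda(v)e=v\qquad(v\in X).$$
Extend $L$, $\lambda$ and $\delta_x$ by $R$-linearity, and define an endomorphism of $X_R$ by
$$Q(v)=L\delta(v)+\lambda(v)e,\qquad\text{so that}\qquad Q=1+L(\delta-\delta_x).$$

We have $\|Q-1\|\le C\sup_{g\in D}\|V(g)-V_x(g)\|_\Omega$, where $C$ depends only on $L$ and on the action of $D$ on $P$. The entries of the matrices $V(g)-V_x(g)$ form a compact set of functions vanishing at $x$. They are therefore uniformly small on a small enough neighbourhood of $x$. Shrink $\Omega$ so that $\|Q-1\|<1$. Then $Q$ and all its specializations $Q_z$ are invertible. Put
$$v=Q^{-1}e=\sum_{j\ge0}(1-Q)^je.$$
Since $Q_x=1$, we have $v(x)=e$.

Let $z\in Z$, and use (ii) to choose $v_z\ne0$ in $\ker\delta_z$. Then $Q_z(v_z)=\lambda(v_z)e$, that is,
$$v_z=\lambda(v_z)\,v(z).$$
It follows that $v\neq0$, hence $e\ne0$, and that $\delta_z(v(z))=0$. So the coordinates of $\delta(v)$ in an orthonormal basis of $Y$ are elements of $R$ that vanish on $Z$. By §1.2, $\delta(v)=0$. ∎

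## 5. Smoothness of $\mathcal C$ at $x$

**5.1.** Shrink $\Omega$ so that $\|p^r/U_p-1\|<1$. There is then a continuous unramified character $\mu:D\to R^*$ that sends the geometric Frobenius to $p^r/U_p$. It is trivial at $x$.

**Proposition 3.** *Let $J\subset m$ be an ideal of finite codimension. Suppose that $\rho|_D$ is upper triangular modulo $J$, and let $\psi_1,\psi_2:D\to(A/J)^*$ be the reductions of $a$ and $d$. Then $\psi_1\mu=\chi_1$, and $\psi_2\chi_2^{-1}$ is unramified.*

*Proof.* We apply Lemma 3 to the pairs $(P_1,\rho|_D\otimes\mu)$ and $(P_2,\rho|_D)$. In both cases $V_x$ is an extension of $\chi_2$ by $\chi_1$, so (i) follows from Lemma 2(a).

Condition (ii) follows from §1.3. For the second pair, it says that $0$ is a Hodge–Tate weight of $\rho_z$. For the first, twisting by $\mu_z$ multiplies the eigenvalues of $\varphi$ by $p^r/U_p(z)$ and preserves the jumps of the filtration. So $D_{\rm cris}(V_z)$ contains a nonzero vector with $\varphi=p^r$. The jumps are nonnegative, so this vector lies in $B^+_{\rm dR}\otimes V_z$, and hence in $P_1\otimes V_z$.

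Now reduce along the continuous map $R\to A/J$. For each pair we obtain an invariant vector $(v_1,v_2)\in P_i\otimes(A/J)^2$ that is nonzero modulo $m$.

For the first pair, $v_2$ lies in $(P_1\otimes\psi_2\mu)^D$. This space is zero by Lemma 2(a), because $\psi_2\mu$ is a successive extension of copies of $\chi_2$. So $v_1$ lies in $(P_1\otimes\psi_1\mu)^D$ and is nonzero modulo $m$.

For the second pair, $v_2$ lies in $(P_2\otimes\psi_2)^D$. It is nonzero modulo $m$, since otherwise $v_1$ would reduce to a nonzero element of $(P_2\otimes\chi_1)^D=0$.

Lemma 2(b) now gives both assertions. ∎

**5.2.** We can now prove the main result.

**Theorem 1.** *The ring $A$ is a discrete valuation ring, and the reducibility ideal $I_G$ is its maximal ideal. In particular, $\mathcal C$ is smooth at $x$.*

*Proof.* Let $J=\pi A+m^2$. Modulo $J$, the representation $\rho$ is upper triangular on all of $G$, so $\psi_1$ and $\psi_2$ are continuous characters of $G$. By Proposition 3, both $\psi_i\chi_i^{-1}$ are unramified at $p$. Since inertia maps onto $G^{\rm ab}$, we get $\psi_i=\chi_i$. The equality $\psi_1\mu=\chi_1$ then gives $U_p\equiv p^r$ modulo $J$.

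By Lemma 1, $J=m$. By Nakayama's lemma, $m=\pi A=I_G$. Finally, a noetherian local ring of dimension 1 with principal maximal ideal is a discrete valuation ring. ∎

## 6. The ideal $I_D$ and the weight map

This section follows [BC, §6], with Proposition 3 in place of Kisin's theorem.

**6.1.** Let $w^*$ be the nontrivial weight $u\mapsto u^{2-k}\varepsilon(u)$, and let $y\in\mathcal C(F)$ be the point of the ordinary Eisenstein series
$$E^{\rm ord}=\frac{\zeta_p(w^*)}2+\sum_{n\ge1}\ \sum_{d\mid n,\ p\nmid d}w^*(d)d^{-1}q^n.$$
Here $\zeta_p$ is the Kubota–Leopoldt zeta function on $\mathcal W$. With $\theta=q\,d/dq$, we have $\theta^rE^{\rm ord}=E^{\rm crit}$. (This identity dictates our $w^*$; in [BC] it is written with $\varepsilon^{-1}$.) Let $M(x)$ and $M(y)$ be the generalized eigenspaces of these two forms among the overconvergent forms of weights $w$ and $w^*$. We use three known facts.

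(a) At $x$ and at $y$, the local ring of the fibre of $\kappa$ is the Hecke algebra of the generalized eigenspace, and has the same dimension as that space. Indeed, no nonzero form of nontrivial weight is constant [CM, §3.6], so the coefficient of $q$ generates the dual of the space as a Hecke module. By Nakayama's lemma, the dual of the module of families of forms is cyclic over the local ring of $\mathcal C$. Being faithful, it is free of rank one, and we pass to the fibre.

(b) The map $\theta^r:M(y)\to M(x)$ is bijective ([C1, §7], [C2]). It satisfies $T_l\theta^r=l^r\theta^rT_l$ and $U_p\theta^r=p^r\theta^rU_p$.

(c) On the ordinary locus of $\mathcal C$, which is a neighbourhood of $y$, the function $T|_D$ is a sum of two characters. One of them is the unramified character sending the geometric Frobenius to $U_p$. This holds at classical points by [Wi], and so everywhere by density.

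**Theorem 2.** *We have $I_D=sA$, and $\kappa$ has the same degree at $x$ as at $y$.*

*Proof.* By (a) and (b), $A/sA$ is isomorphic to the local ring of the fibre of $\kappa$ at $y$. This gives the equality of degrees. By Chebotarev's theorem, the isomorphism carries $T$ to $\nu^{-r}T$. So (c) gives $I_D\subset sA$.

The reduction of $b$ modulo $m$ is a nonzero element of $N_{12}$. By Proposition 1 it is nonzero on $D$, so $b(D)$ contains a unit of $A$. Therefore
$$I_D=\pi\sum_{h\in D}c(h)A.\tag{5}$$
Thus Proposition 3 applies to $J=I_D+m^n$ for every $n\geq 1$. It gives $\det\rho\equiv\chi_1\chi_2$ modulo $J$ on inertia, so $\kappa\equiv w$ and $s\in J$. By Krull's intersection theorem, $s\in I_D$. ∎

**6.2.** We deduce the criterion for étaleness.

**Theorem 3.** *The following are equivalent:*

(i) *$\kappa$ is étale at $x$;*

(i′) *$\dim_FM(x)=1$;*

(ii) *the restriction $H^1(G,\chi)\to H^1(D,\chi)$ is bijective;*

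(iii) *$\zeta_p(w^*)\ne0$.*

*Proof.* Condition (i) means that $sA=m$, which is (i′) by (a). By Theorems 1 and 2 and by (5), it also means that the reduction $\bar c\in N_{21}$ of $c$ is nonzero on $D$. Since $\bar c(\sigma)=0$ and $\sigma\in D$, this holds exactly when the class of $\bar c$ in $H^1(D,\chi)$ is nonzero. Its class in $H^1(G,\chi)$ is nonzero, so by Proposition 1 this is (ii).

It remains to show that $\dim M(y)>1$ if and only if $\zeta_p(w^*)=0$. If $\dim M(y)>1$, the forms in $M(y)$ with zero constant term make up a nonzero Hecke-stable subspace. This subspace contains an eigenform, which must be a multiple of $E^{\rm ord}$, so $\zeta_p(w^*)=0$.

Conversely, suppose that $\zeta_p(w^*)=0$. Then $y$ lies on the cuspidal eigencurve, which has pure dimension 1. It also lies on the ordinary Eisenstein family, which is generically not cuspidal because the zeros of $\zeta_p$ are isolated. So two branches of $\mathcal C$ pass through $y$, and $\dim M(y)>1$ by (a). ∎
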